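\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Symp}{\mathsf{Sp}}
\newcommand{\ba}{\backslash}

\begin{document}

\title[Rational invariants of finite groups of Lie type]
{Rational invariants of finite groups of Lie type $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bogomolov, Petrov and
Tschinkel that linear quotients by finite special linear groups, symplectic
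groups and their twisted forms are stably rational in the defining
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Let $k=\bar{\F}_p$, let $q$ be a power of $p$, and let $\sG\subset \GL_N$ be
either $\SL_n$, with $N=n$, or $\Symp_{2n}$, with $N=2n$. This note concerns
quotients of linear representations by the groups
$$
G=\sG^F:=\{g\in \sG(k)\,:\, F(g)=g\},
$$
where $F$ is one of the following endomorphisms of $\sG$.
\begin{itemize}
\item The Frobenius $F_q$, which raises each entry to the $q$-th power.
It gives $\SL_n(\F_q)$ and $\Symp_{2n}(\F_q)$.
\item The composite of $F_q$ with an automorphism of $\sG$. In particular,
$F(g)={}^tF_q(g)^{-1}$ gives the special unitary group ${}^2\SL_n(\F_q)$.
\item The exceptional endomorphism of $\Symp_4$ with $F^2=F_q$, for $q$ an
odd power of $2$ (see \cite[Section 4.6]{geck}). It gives the Suzuki group
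${}^2\Symp_4(\F_q)$.
\end{itemize}
This list contains all twisted forms. Since $dF_q=0$, in every case
\begin{equation}
\label{eqn:nil}
\text{the differential $dF$ at the identity is nilpotent.}
\end{equation}
We will use nothing else about $F$. Our aim is a simple proof of the main
theorem of Bogomolov, Petrov and Tschinkel \cite[Theorem 1.2]{bpt}:

\begin{thm}
\label{thm:main}
Suppose that $G$ is $\SL_n(\F_q)$, $\Symp_{2n}(\F_q)$, or a twisted form of
one of them. Then $G\ba V$ is stably rational over $k$, for every faithful
representation $V$ of $G$ over $k$.
\end{thm}

\noindent
As explained in \cite{bpt}, it follows that the unramified cohomology groups
$H^i_{k,un}(G,\Z/\ell)$ vanish for $i>0$ and $\ell\neq p$.

The proof in \cite{bpt} goes through the homogeneous space $G\ba \sG$. It
linearizes the translation action of $G$ on $\sG$, and then appeals to Lang's
theorem and to the rationality of $\sG$. There is also a tradition of
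computing generators of invariant fields, one family at a time: see
\cite{dickson}, \cite{st-dickson} for linear groups and \cite{ck},
\cite{chu}, \cite{chen-tang} for the isometry groups of forms. These
computations do not include the Suzuki groups.

We work directly on a representation, the space $\sM_N$ of
$N\times N$ matrices with $G$ acting by left multiplication. A general matrix
$x$ can be normalized to a matrix $r(x)\in \sG$: for $\SL_n$ divide the last
column by $\det(x)$, and for $\Symp_{2n}$ apply the Gram--Schmidt process to
the columns. One formula then gives the invariants of all the groups above.

\begin{thm}
\label{thm:formula}
The $N^2$ entries of the matrix
$$
\Phi(x):=F(r(x))^{-1}\,x
$$
are algebraically independent over $k$ and generate the field $k(\sM_N)^G$.
\end{thm}

The map $\Phi$ extends the Lang map $g\mapsto F(g)^{-1}g$ from $\sG$ to an open
subset of $\sM_N$. It identifies $G\ba \sM_N$ birationally with $\sM_N$
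itself, so that there is no action to linearize and no variety to parametrize.

The note is arranged as follows. Section~\ref{sect:gen} contains two general
statements, on changing the representation and on extending the Lang map.
In Section~\ref{sect:class} we construct $r$ and deduce both theorems.
In Section~\ref{sect:comp} we compare the argument with earlier ones and
indicate what it borrows from them.

\section{Birational geometry of linear quotients}
\label{sect:gen}

We begin with the classical ``no-name lemma'' (see \cite{cts}). For
completeness we include the usual proof, which goes back to
Speiser \cite{speiser}.

\begin{lemm}
\label{lemm:noname}
Let $V$ and $W$ be representations of a finite group $G$, with $V$ faithful.
Then $G\ba (V\oplus W)$ is birational to $(G\ba V)\times \A^{\dim W}$.
\end{lemm}

\begin{proof}
Put $L=k(V)$ and let $G$ act diagonally on $E=L\otimes_k W^*$. If an
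$L$-linear form $\lambda$ on $E$ vanishes on $E^G$, then
$$
0=\lambda\Big(\sum_{g\in G} g(ae)\Big)=\sum_{g\in G} \lambda(ge)\,g(a),
\quad\text{ for all } a\in L,\ e\in E.
$$
Distinct automorphisms of $L$ are linearly independent over $L$, so
$\lambda=0$. Hence $E$ has an $L$-basis $t_1,\ldots,t_d$ consisting of
invariants. Then $k(V\oplus W)=L(t_1,\ldots,t_d)$, and the fixed field of $G$
is $L^G(t_1,\ldots,t_d)$.
\end{proof}

From algebraic geometry we need only the following textbook fact
\cite[Theorems 4.3.6 and 5.1.6]{springer}. Let $U\subset \A^d$ be open and
let $f=(f_1,\ldots,f_d)\colon U\to \A^d$ be a morphism whose differential is
invertible at some point. Then the $f_i$ are algebraically independent, the
extension $k(U)/k(f_1,\ldots,f_d)$ is finite and separable, and its degree is
the number of points in a general fiber of $f$.

\begin{prop}
\label{prop:lang}
Let $\sG\subset \GL_N$ be a closed subgroup, $F$ an endomorphism of $\sG$
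satisfying \eqref{eqn:nil}, and $G=\sG^F$. Let $U\subset \GL_N$ be an open
neighborhood of $1$, stable under left multiplication by $\sG$, and
$r\colon U\to \sG$ a morphism such that
\begin{equation}
\label{eqn:r}
r(1)=1\quad\text{ and }\quad r(gx)=g\,r(x),
\quad\text{ for all } g\in \sG,\ x\in U.
\end{equation}
Then $G$ is finite, and the entries of $\Phi(x)=F(r(x))^{-1}x$ are
algebraically independent generators of $k(\sM_N)^G$.
\end{prop}

\begin{proof}
Since $\Phi(x)\in \sG x$, any point of $U$ with the same image as $x$ has the
form $gx$, with $g\in \sG$. By \eqref{eqn:r},
$$
\Phi(gx)=F(r(x))^{-1}\cdot F(g)^{-1}g\cdot x,
$$
and this equals $\Phi(x)$ if and only if $F(g)=g$. Thus the nonempty fibers
of $\Phi\colon U\to \sM_N$ are exactly the $G$-orbits. These orbits are free,
as $U\subset \GL_N$.

The differential of $\Phi$ at $1$ is $\mathrm{id}-dF\circ dr$. As $r$ restricts
to the identity on $\sG$, we have $(dF\circ dr)^m=(dF)^m\circ dr=0$ for large
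$m$. So this differential is invertible.

By the fact recalled above, the entries of $\Phi$ are algebraically
independent, and $|G|=[k(\sM_N):k(\Phi)]<\infty$. Since
$k(\Phi)\subset k(\sM_N)^G$ and $[k(\sM_N):k(\sM_N)^G]=|G|$, we get
$k(\Phi)=k(\sM_N)^G$.
\end{proof}

\section{Invariants of classical groups}
\label{sect:class}

In this section $\sG$ is again $\SL_n$ or $\Symp_{2n}$. There is no
restriction on the characteristic $p$.

\begin{lemm}
\label{lemm:gram}
There exist a $\sG$-stable open neighborhood $U\subset \GL_N$ of $1$ and a
morphism $r\colon U\to \sG$ satisfying \eqref{eqn:r}.
\end{lemm}

\begin{proof}
For $\SL_n$ take $U=\GL_n$ and
$r(x)=x\cdot\mathrm{diag}(1,\ldots,1,\det(x)^{-1})$.

For $\Symp_{2n}$, order the standard basis so that the planes
$\langle e_{2i-1},e_{2i}\rangle$ are mutually orthogonal for the symplectic
form $\omega$, and $\omega(e_{2i-1},e_{2i})=1$. A matrix lies in $\Symp_{2n}$
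if and only if its columns satisfy the same relations. Given $x\in\GL_{2n}$,
carry out the following step for $i=1,\ldots,n$ in turn. Let $u$ and $v$ be the
current columns in positions $2i-1$ and $2i$. First replace $v$ by
$v/\omega(u,v)$, so that $\omega(u,v)=1$. Then replace each later column $w$ by
$$
w-\omega(w,v)\,u+\omega(w,u)\,v,
$$
which is orthogonal to $u$ and $v$. Subsequent steps only combine these later
columns with each other, and so preserve this orthogonality.

Let $U$ be the open set of those $x$ for which no denominator vanishes, and
let $r(x)\in\Symp_{2n}$ be the final matrix. Each step leaves the identity
matrix unchanged. Each step also commutes with left multiplication by
$\Symp_{2n}$, because its coefficients depend only on values of $\omega$ on the
columns. Hence $U$ is $\sG$-stable and \eqref{eqn:r} holds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:formula}]
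Theorem~\ref{thm:formula} is Proposition~\ref{prop:lang}, applied to the map
$r$ of Lemma~\ref{lemm:gram}. In particular, $G\ba\sM_N$ is rational. Both $V$
and $\sM_N$ are faithful, so by Lemma~\ref{lemm:noname} the varieties
$$
(G\ba V)\times \A^{N^2},\qquad G\ba (V\oplus \sM_N),\qquad
(G\ba \sM_N)\times \A^{\dim V}
$$
are birational. The last one is rational, hence so is the first.
\end{proof}

\begin{exam}
For the special unitary group $G={}^2\SL_n(\F_q)$ we have
$\Phi(x)={}^tF_q(r(x))\,x$. Put $h_{ij}=\sum_{l} x_{li}^q\,x_{lj}$. Then
$k(\sM_n)^G$ is freely generated by
$$
h_{ij}\quad (1\le i<n,\ 1\le j\le n)\qquad\text{and}\qquad
\frac{h_{nj}}{\det(x)^q}\quad (1\le j\le n).
$$
\end{exam}

\begin{rem}
Let $k_0\subset k$ be a subfield such that $F$ is defined over $k_0$ and
$G\subset \GL_N(k_0)$. Since $r$ is defined over $\F_p$, the entries of $\Phi$
lie in $k_0(\sM_N)^G$. The degree $[k_0(\sM_N):k_0(\Phi)]$ is unchanged by
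extension of constants, so it equals $|G|$. Moreover, the proof of
Lemma~\ref{lemm:noname} works over any field. Thus both theorems hold over
$k_0$. One can take $k_0=\F_{q^2}$ for the special unitary groups, and
$k_0=\F_q$ for $\SL_n(\F_q)$, $\Symp_{2n}(\F_q)$ and the Suzuki groups.
\end{rem}

\section{Comparison with earlier proofs}
\label{sect:comp}

Besides Lemma~\ref{lemm:noname}, the proof of Theorem~\ref{thm:main} in
\cite{bpt} has three ingredients:
\begin{itemize}
\item[(1)] the translation action of $G$ on $\sG$ is birational to a linear
action, which is shown with a tower of equivariant affine bundles and
Hilbert's Theorem 90 \cite[Lemma 2.3 and Proposition 3.7]{bpt};
\item[(2)] $G\ba\sG\simeq \sG$, by the theorem of Lang and Steinberg
\cite{lang}, \cite{st-endo};
\item[(3)] the variety $\sG$ is rational.
\end{itemize}
The shortest variant known to us replaces (1) by the theorem that $\sG$ is
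special, i.e., that $\sG$-torsors over fields are trivial. This makes the
translation action stably linearizable (see \cite{cts}, \cite{kt}). Speciality
is combined with (2) and (3) in \cite{cfm} as well, to construct generic
extensions for the untwisted groups.

We keep two elementary pieces of these arguments. The computation of the
fibers and of the differential in Proposition~\ref{prop:lang} is the familiar
one for Lang's map, and the linear algebra in Lemma~\ref{lemm:gram} is the
classical reason why $\SL_n$ and $\Symp_{2n}$ are special. The passage from
this linear algebra to a linearization, by way of bundles or torsors, is no
longer needed. Neither is the surjectivity of the Lang map, nor (3). The reason
is that $r$ splits $U$ as $\sG\times S$, with $S=r^{-1}(1)$, and $\Phi$ is the
Lang map on the first factor and the identity on the second. The quotient
therefore maps birationally to the same product $\sG\times S$. This product is
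open in $\sM_N$, so the geometry of the two factors plays no role.

The closest precedent for Theorem~\ref{thm:formula} is Steinberg's result
\cite{st-dickson} that the entries of $x^{-1}F_q(x)$ generate the field of
invariants of $\GL_n(\F_q)$ on $\sM_n$. Up to matrix inversion, this is
Proposition~\ref{prop:lang} for $\sG=\GL_n$, $F=F_q$ and $r=\mathrm{id}$.
Generators for $\SL_n(\F_q)$ close to ours were deduced from it by Chen and
Tang \cite[Corollary 3.4]{chen-tang}. The contribution of this note is to insert
the normalization $r$ into the formula, after which the same few lines treat
every group in Theorem~\ref{thm:main}.

\end{document}
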